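\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\TD}{{\widetilde{\D}}}
\newcommand{\TY}{{\widetilde{Y}}}
\newcommand{\TZ}{{\widetilde{Z}}}
\newcommand{\perf}{{\mathsf{perf}}}
\newcommand{\qc}{{\mathsf{qc}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\Ker}{\operatorname{\mathsf{Ker}}}
\newcommand{\CEnd}{\operatorname{\mathcal{E}\mathit{nd}}}
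\newcommand{\RCHom}{\operatorname{\mathsf{R}\mathcal{H}\mathit{om}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Categorical resolutions from Lefschetz decompositions]
{Categorical resolutions from Lefschetz decompositions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov showed that a Lefschetz decomposition of the exceptional divisor of a resolution
of rational singularities gives a categorical resolution. We derive this theorem, in its full
generality, from the computation of one adjunction counit. His second theorem, which identifies
the resolution with the derived category of a sheaf of algebras, needs an additional vanishing
hypothesis. We give a counterexample to the original statement and a short proof of the
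corrected one.
\end{abstract}

\maketitle

\section{Introduction}

A resolution of singularities $\pi:\TY\to Y$ often has a larger derived category than is needed
to resolve the derived category of $Y$. Bondal and Orlov~\cite{BO2} proposed to look for smaller
resolutions among triangulated categories, and Van den Bergh~\cite{V1,V2} found such resolutions
among derived categories of noncommutative algebras.

We use the definition of Kuznetsov~\cite{K1}. Let $\TD$ be a triangulated category equivalent to
an admissible subcategory of the bounded derived category of a smooth variety. Functors
$\pi_*:\TD\to\D^b(Y)$ and $\pi^*:\D^\perf(Y)\to\TD$ make it a \emph{categorical resolution} of
$\D^b(Y)$ if there is an adjunction $\Hom(\pi^*P,G)\cong\Hom(P,\pi_*G)$ whose unit
$P\to\pi_*\pi^*P$ is invertible. The resolution is \emph{crepant} if there is also an adjunction
$\Hom(G,\pi^*P)\cong\Hom(\pi_*G,P)$.

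The following data are fixed throughout. The variety $Y$ has rational singularities, and
$\pi:\TY\to Y$ is a resolution whose exceptional locus is an irreducible divisor $i:\TZ\to\TY$.
We write $p:\TZ\to Z$ for the map onto its image in $Y$, and $L=i^*\CO_\TY(-\TZ)$ for its conormal
bundle. We are given a \emph{Lefschetz decomposition}, that is, a semiorthogonal decomposition
\begin{equation}\label{ld}
\D^b(\TZ)=\langle\CB_{m-1}\otimes L^{1-m},\dots,\CB_1\otimes L^{-1},\CB_0\rangle,
\qquad \CB_{m-1}\subset\dots\subset\CB_1\subset\CB_0,
\end{equation}
in which $\CB_0$ contains $p^*\D^\perf(Z)$ and is stable under tensoring with it. Put
\[
\TD=\{F\in\D^b(\TY)\mid i^*F\in\CB_0\}.
\]
Our first aim is to reprove the main theorem of~\cite{K1}.\footnote{Statements and numbers
quoted from~\cite{K1} are those of the arXiv version.}

\begin{theo}[{\cite[Theorem 1]{K1}}]\label{t1}
The functors $\pi_*$ and $\pi^*$ make $\TD$ a categorical resolution of $\D^b(Y)$.
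The functor $i_*$ is fully faithful on $\CB_k\otimes L^{-k}$ for $1\le k\le m-1$, and
\begin{equation}\label{sod}
\D^b(\TY)=\langle i_*(\CB_{m-1}\otimes L^{1-m}),\dots,i_*(\CB_1\otimes L^{-1}),\TD\rangle
\end{equation}
is a semiorthogonal decomposition. The resolution is crepant provided that
\begin{equation}\label{crep}
Y\text{ is Gorenstein},\qquad \CB_{m-1}=\dots=\CB_0,\qquad K_\TY=\pi^*K_Y+(m-1)\TZ.
\end{equation}
\end{theo}

The later papers known to us, such as~\cite{A,F,L}, rely on the original proof. That proof
computes morphisms between all pairs of pushed-forward components, then identifies their
orthogonal, and then argues that the components are admissible. We instead tighten the condition
on $i^*F$ by one component at a time. At each step $i_*$ has an evident left adjoint with
invertible counit, and this one fact gives full faithfulness, semiorthogonality, generation and
the description of the complement. Testing full faithfulness against an adjoint is a standard
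device, used for restriction to a divisor in~\cite[Section 3]{K2}, and removing one weight at a
time is familiar from window categories~\cite{HL}. For crepancy we use the same filtration
as~\cite{K1}, but no projection functors. We also settle a point left open there: the argument
of~\cite{K1} gives only right admissibility of $\TD$, unless all the $\CB_k$ are admissible.

The second theorem of~\cite{K1} describes $\TD$ by a sheaf of algebras. A vector bundle $E$ on
$\TY$ is \emph{tilting over $Y$} if $R^{>0}\pi_*\CEnd E=0$. As in~\cite[Section 5]{K1}, we say that
$i^*E$ \emph{generates} $\CB_0$ if $\CB_0$ is the smallest triangulated subcategory which is closed
under direct summands and contains $i^*E\otimes p^*\D^b(Z)$.

\begin{theo}\label{t2}
Let $E$ be a vector bundle on $\TY$, tilting over $Y$, such that $i^*E$ generates $\CB_0$ and
\begin{equation}\label{van}
R^{>0}p_*(\CEnd(i^*E)\otimes L^t)=0\qquad\text{for all }t\ge0.
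\end{equation}
Then $\CA=\pi_*\CEnd E$ has finite homological dimension and $\TD\cong\D^b(Y,\CA)$.
If~\eqref{crep} holds, then $\CA$ is a noncommutative crepant resolution of $Y$.
\end{theo}

Here the simplification is greater. The argument of~\cite{K1} uses amplitude bounds for projection
functors, extends semiorthogonal decompositions to unbounded complexes, and develops a criterion
for perfectness. We replace all this by a Nakayama-type lemma and one truncation.

Theorem~\ref{t2} differs from~\cite[Theorem 2]{K1}. That statement does not assume~\eqref{van}.
It assumes instead that $\CB_0$ is admissible and that $\CJ_\TZ=\pi^{-1}\CJ_Z\cdot\CO_\TY$, neither
of which we need. Some such change is unavoidable, because the original statement is false.

\begin{theo}\label{t3}
Let $Y$ be the affine anticanonical cone over $\PP^1\times\PP^1$, let $\TY$ be the blowup of its
vertex, and take $m=1$, $\CB_0=\D^b(\TZ)$. There is a vector bundle $E$ of rank $5$ on $\TY$ which
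satisfies all the hypotheses of\/ \cite[Theorem 2]{K1} and for which $\End E$ has infinite global
dimension.
\end{theo}

For bundles pulled back from the base of a cone, which are the ones used in~\cite[Section 7]{K1},
condition~\eqref{van} is equivalent to the tilting condition, so nothing is lost there. Vanishing
of this kind also appears in the theory of geometric helices~\cite{BS} and, for the trivial bundle,
in~\cite[Theorem 5.2]{KS}.

Section~\ref{prelim} collects general facts, none of which involves Lefschetz decompositions.
Theorems~\ref{t1}, \ref{t2} and~\ref{t3} are proved in sections~\ref{catres}, \ref{ncr}
and~\ref{cones} respectively. No result of~\cite{K1} is used.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Varieties are separated and of finite type over an algebraically closed field $\kk$. We write
$\D^b$ and $\D^-$ for the derived categories of complexes with bounded, respectively bounded above,
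coherent cohomology, and $\D_\qc$ for that of complexes with quasicoherent cohomology. Functors are
derived, subcategories are strictly full, and modules are right modules. A triangulated
subcategory is \emph{thick} if it is closed under direct summands.

Since $Y$ has rational singularities, it is normal and $\pi_*\CO_\TY\cong\CO_Y$. By Zariski's main
theorem $\pi$ identifies $\TY\setminus\TZ$ with $Y\setminus Z$, and $Z$ has codimension at least $2$.

For $F\in\D^-(\TY)$ and $G\in\D^b(\TZ)$ we have the standard distinguished triangles
\begin{gather}
F(-\TZ)\to F\to i_*i^*F,\label{unit}\\
G\otimes L[1]\to i^*i_*G\to G,\label{counit}
\end{gather}
whose second maps are the unit and the counit. Both come from the Koszul resolution of
$i_*\CO_\TZ$, and neither needs $\TZ$ to be smooth. For the second one, this resolution shows that
the kernel $(\id\times i)^*(\id\times i)_*\Delta_*\CO_\TZ$ of $i^*i_*$ has two cohomology sheaves,
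$\Delta_*L$ in degree $-1$ and $\Delta_*\CO_\TZ$ in degree $0$ (cf.~\cite[Section 3]{BO1}).

\subsection{Semiorthogonal decompositions}

We write $\CT=\langle\CT_1,\CT_2\rangle$ if $\Hom(\CT_2,\CT_1)=0$ and every $T\in\CT$ fits into a
triangle $T_2\to T\to T_1$ with $T_j\in\CT_j$. Longer decompositions are defined by iteration.
The components are thick. The projection $T\mapsto T_1$ is left adjoint to the inclusion of
$\CT_1$ and has kernel $\CT_2$, and $T\mapsto T_2$ is right adjoint to the inclusion of $\CT_2$.
One calls $\CT_1$ \emph{left admissible} and $\CT_2$ \emph{right admissible}; \emph{admissible}
means both.

\begin{lemma}[\cite{B}]\label{formal}
Let $\phi:\CB\to\CT$ be a triangulated functor with a left adjoint $\lambda$. If the counit
$\lambda\phi\to\id$ is invertible, then $\phi$ is fully faithful and
$\CT=\langle\phi(\CB),\Ker\lambda\rangle$.
\end{lemma}

\begin{proof}
Full faithfulness and semiorthogonality follow by adjunction. The functor $\lambda$ inverts the
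unit $T\to\phi\lambda T$, so the cone of the unit lies in $\Ker\lambda$.
\end{proof}

\subsection{Admissibility}

We quote two general results.
\begin{itemize}
\item[(G)] A set of perfect complexes on a variety $X$ generates $\D^\perf(X)$ as a thick
subcategory if and only if no nonzero object of $\D_\qc(X)$ is right orthogonal to all their
shifts \cite[Theorems 2.1.2 and 3.1.1]{BV}.
\item[(R)] If a smooth variety $X$ is proper over an affine variety, then every right admissible
subcategory of $\D^b(X)$ is admissible. This follows from the representability theorems
of~\cite{BV,R}, and is stated and proved in the introduction of~\cite{N}.
\end{itemize}
The next lemma extends (R) to an arbitrary base. It serves only to supply the left admissibility
missing from~\cite{K1}; see also Remark~\ref{elem}. For $f:X\to S$, a subcategory of $\D^b(X)$ is
\emph{$S$-linear} if it is stable under tensoring with $f^*\D^\perf(S)$.

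\begin{lemma}\label{adm}
Let $f:X\to S$ be proper with $X$ smooth. If $\D^b(X)=\langle\CK,\CT\rangle$ and $\CT$ is
$S$-linear, then $\CT$ is admissible.
\end{lemma}

\begin{proof}
Note first that two semiorthogonal thick subcategories which generate up to direct summands form a
semiorthogonal decomposition. Indeed, an idempotent of an object extends uniquely to its
decomposition triangle, and a summand of a distinguished triangle is distinguished.

Put $\CH(F,G)=f_*\RCHom(F,G)$. We have $\Hom(P,\CH(F,G))=\Hom(f^*P\otimes F,G)$ for perfect $P$.
So by (G) orthogonality to an $S$-linear subcategory is equivalent to the vanishing of $\CH$. In
particular $\CK$ is $S$-linear, and such orthogonality persists over open subsets of $S$. For
$F,G\in\D^b(X)$ the Grothendieck dual of $\CH(F,G)$ is $\CH(G,F\otimes\omega_X)[\dim X]$, so the
left orthogonal of $\CT$ is $\CK\otimes\omega_X^{-1}$.

For an affine open $U\subset S$, let $\CK_U,\CT_U\subset\D^b(f^{-1}U)$ be the thick subcategories
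generated by restrictions. They are semiorthogonal. They generate by (G), since pushforward from
an open subset kills no nonzero object. Thus $\D^b(f^{-1}U)=\langle\CK_U,\CT_U\rangle$, and by (R)
and duality this also equals $\langle\CT_U,\CK_U\otimes\omega_X^{-1}\rangle$. Hence an object of
$\D_\qc(X)$ right orthogonal to $\CT$ and $\CK\otimes\omega_X^{-1}$ vanishes over every $U$. By (G)
we get $\D^b(X)=\langle\CT,\CK\otimes\omega_X^{-1}\rangle$.
\end{proof}

\subsection{Tilting bundles}

The rest of this section is not needed for Theorem~\ref{t1}. Let $f:X\to S$ be proper, let $E$ be a
vector bundle with $R^{>0}f_*\CEnd E=0$, and put $\CA=f_*\CEnd E$. The functor
\[
\Phi:\D^-(X)\to\D^-(S,\CA),\qquad \Phi(F)=f_*(E^*\otimes F),
\]
preserves boundedness and has the left adjoint $\Psi(M)=f^{-1}M\otimes_{f^{-1}\CA}E$. Both functors
commute with restriction to open subsets of $S$. An \emph{$E$-complex} is an object of $\D^-(X)$
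represented by a bounded above complex whose terms are finite sums of copies of $E$.

\begin{lemma}\label{tilt}
The unit $\id\to\Phi\Psi$ is invertible. If $S$ is affine, then $F$ is an $E$-complex if and only if
the counit $\Psi\Phi F\to F$ is invertible, so $E$-complexes form a thick subcategory. An
$E$-complex $F$ with $\Ext^{>b}(E,F)=0$ is represented by sums of copies of $E$ placed in degrees
$\le b$.
\end{lemma}

\begin{proof}
We may assume $S$ affine. Every object of $\D^-(S,\CA)$ then has a resolution by free modules of
finite rank which ends in its top cohomological degree, and $\Psi$ replaces each $\CA$ in this
resolution by $E$. Conversely, $E$ is $\Phi$-acyclic and $f_*$ has finite cohomological dimension,
so $\Phi$ is computed termwise on an $E$-complex and replaces each $E$ by $\CA$. All the claims
follow.
\end{proof}

\subsection{Homological dimension}

A coherent sheaf of algebras has \emph{finite homological dimension} if its sections over each
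affine open subset have finite global dimension. We use the following standard bimodule argument
(cf.~\cite{SV}).

\begin{lemma}\label{gldim}
Let $A$ be a finite algebra over a finitely generated commutative $\kk$-algebra $R$. Suppose that
for each pair of simple $A$-modules $M,N$ we have $\Ext^n_A(M,N)=0$ for $n\gg0$. Then $A$ has finite
global dimension.
\end{lemma}

\begin{proof}
The algebra $A^e=A^{\mathrm{op}}\otimes_\kk A$ is finite over $R\otimes_\kk R$, so its simple modules
are finite-dimensional. As $\kk$ is algebraically closed, they have the form $\Hom_\kk(M,N)$ with
$M,N$ simple, and $\Ext^n_{A^e}(A,\Hom_\kk(M,N))=\Ext^n_A(M,N)$. Only finitely many of them lie over
a given closed point of $\Spec(R\otimes_\kk R)$. Hence, after completion at this point, the minimal
projective resolution of the bimodule $A$ is finite. Projectivity of a syzygy is an open
condition, so by quasicompactness $A$ has a finite projective resolution over $A^e$. Tensoring any
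$A$-module with it gives a projective resolution of the same length.
\end{proof}

\section{Divisors and categorical resolutions}\label{catres}

For a triangulated subcategory $\CC\subset\D^b(\TZ)$ put
\[
\CW(\CC)=\{F\in\D^b(\TY)\mid i^*F\in\CC\}.
\]

\begin{proposition}\label{step}
If $\CC=\langle\CB,\CC'\rangle$ and $\CB\otimes L\subset\CC'$, then $i_*$ is fully faithful on $\CB$
and
\[
\CW(\CC)=\langle i_*\CB,\CW(\CC')\rangle.
\]
\end{proposition}

\begin{proof}
Let $\beta:\CC\to\CB$ be the projection. For $G\in\CB$ the first term of~\eqref{counit} lies in
$\CC'$. Hence $i^*i_*G\in\CC$, and $\beta i^*i_*G\to G$ is an isomorphism. So $i_*$ maps $\CB$ to
$\CW(\CC)$, and its left adjoint $\beta i^*:\CW(\CC)\to\CB$ has invertible counit. The kernel of
$\beta i^*$ is $\CW(\CC')$, and Lemma~\ref{formal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $\CC_0=\CB_0$ and $\CC_k=\langle\CB_k\otimes L^{-k},\CC_{k-1}\rangle$. Since
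$\CB_k\subset\CB_{k-1}$, we have $\CB_k\otimes L^{1-k}\subset\CC_{k-1}$. By Proposition~\ref{step},
$i_*$ is fully faithful on $\CB_k\otimes L^{-k}$ and
\[
\CW(\CC_k)=\langle i_*(\CB_k\otimes L^{-k}),\CW(\CC_{k-1})\rangle,\qquad 1\le k\le m-1.
\]
As $\CW(\CC_{m-1})=\D^b(\TY)$ and $\CW(\CC_0)=\TD$, this proves~\eqref{sod}.

For $P\in\D^\perf(Y)$ we have $i^*\pi^*P=p^*(P|_Z)$, so $\TD$ contains $\pi^*P$ and is $Y$-linear.
It is right admissible by~\eqref{sod}, hence admissible by Lemma~\ref{adm}. The adjunction between
$\pi^*$ and $\pi_*$ restricts to $\TD$, and its unit is invertible by the projection formula. So
$\TD$ is a categorical resolution.

Assume~\eqref{crep}, so that $\pi^!\CO_Y\cong\CO_\TY((m-1)\TZ)$, and let $F,G\in\TD$.
By~\eqref{unit} the cone of $F((k-1)\TZ)\to F(k\TZ)$ is $i_*(i^*F\otimes L^{-k})$. For
$1\le k\le m-1$ this cone is right orthogonal to $\TD$ by~\eqref{sod}, because
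$i^*F\in\CB_0=\CB_k$. Therefore
\begin{equation}\label{serre}
\Hom(G,F)\xrightarrow{\ \sim\ }\Hom(G,F\otimes\pi^!\CO_Y).
\end{equation}
For $F=\pi^*P$ the right side is $\Hom(G,\pi^!P)=\Hom(\pi_*G,P)$, which proves crepancy.
\end{proof}

\begin{remark}\label{elem}
When all the $\CB_k$ are admissible, which is the case where~\cite{K1} obtains left admissibility
of $\TD$, Proposition~\ref{step} gives it without Lemma~\ref{adm}. Put $\CC'_k=\CC_k\otimes L^k$.
The category $\CC_{k-1}\otimes L^{-1}$ is left orthogonal to $\CB_l\otimes L^{-l}$ for $l>k$, so it
lies in $\CC_k$. Thus $\CC'_{k-1}\subset\CC'_k$, and by admissibility we can write
$\CC'_k=\langle\CC'_{k-1},\CB'\rangle$. Since also
$\CC'_k=\langle\CB_k,\CC'_{k-1}\otimes L\rangle$ and $\CB_k\subset\CC'_{k-1}$, we get
$\CB'\subset\CC'_{k-1}\otimes L$. The divisor $\TZ$ is Gorenstein, so $\RCHom(-,\CO_\TZ)$ is a
duality, and Proposition~\ref{step} applies to the duals of the $\CC'_k$. It shows that the dual
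of $\TD$ is right admissible, that is, $\TD$ is left admissible.
\end{remark}

\section{Noncommutative resolutions}\label{ncr}

Let $E$ be as in Theorem~\ref{t2}, and let $\Phi,\Psi$ be the functors attached to $\pi$ and $E$.
Put $E_0=i^*E$ and $d=\dim Y$. By~\eqref{van} with $t=0$, Lemma~\ref{tilt} also applies to $p$ and
$E_0$. The main step is the following form of Nakayama's lemma.

\begin{proposition}\label{nak}
Let $Y$ be affine and $C\in\D^-(\TY)$. If $\Phi C=0$ and $i^*C$ is an $E_0$-complex, then $C=0$.
\end{proposition}

\begin{proof}
Outside $\TZ$ the functor $\Phi$ is tensoring with $E^*$, so $C$ is supported on $\TZ$. Suppose
$C\ne0$. Then $G=i^*C$ is nonzero, as one sees from the top cohomology sheaf. By Lemma~\ref{tilt}
there is a largest $b$ with $\Ext^b(E_0,G)\ne0$, and $G$ is represented by sums of copies of $E_0$
in degrees $\le b$. So~\eqref{van} gives $\Ext^{b+1}(E_0,G\otimes L^t)=0$ for all $t\ge0$.

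Put $V_t=\Ext^{b+1}(E,C(-t\TZ))$. Triangle~\eqref{unit} for $C(-t\TZ)$ yields exact sequences
\[
\Ext^b(E,C(-t\TZ))\to\Ext^b(E_0,G\otimes L^t)\to V_{t+1}\to V_t\to0.
\]
Since $\Phi C=0$, the case $t=0$ shows that $V_1\cong\Ext^b(E_0,G)\ne0$. The other cases show that
$V_t\to V_1$ is surjective for every $t\ge1$.

On the other hand, cohomology of sheaves on $\TY$ vanishes in degrees above $d$, so the groups
$V_t$ do not change if $C$ is replaced by $C'=\tau^{\ge b-d}C$. This is a bounded complex, and each
of its cohomology sheaves is killed by a power of the equation of $\TZ$. By induction on the number
of these sheaves, $C'(-t\TZ)\to C'(-\TZ)$ is zero for $t\gg0$. So $V_t\to V_1$ is zero for $t\gg0$,
a contradiction.
\end{proof}

\begin{proposition}\label{equiv}
The functors $\Phi$ and $\Psi$ restrict to mutually inverse equivalences between $\TD$ and
$\D^b(Y,\CA)$.
\end{proposition}

\begin{proof}
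Since $\Phi\Psi\cong\id$, we must show that the counit is invertible on $\TD$ and that $\Psi$ maps
$\D^b(Y,\CA)$ into $\TD$.

Let $F\in\TD$ and let $C$ be the cone of $\Psi\Phi F\to F$, so that $\Phi C=0$. Restrict to an
affine open subset of $Y$. There every $N\in\D^b(Z)$ has a free resolution, so $E_0\otimes p^*N$ is
an $E_0$-complex. By Lemma~\ref{tilt} the same holds for every object of $\CB_0$, in particular for
$i^*F$. It holds for $i^*\Psi\Phi F$ by construction, and hence for $i^*C$. Proposition~\ref{nak}
gives $C=0$.

For the second claim we truncate, as in~\cite[Section 3]{TU}. Let $M\in\D^b(Y,\CA)$ have cohomology
in degrees $\ge a$, and consider the triangle
\[
\Phi(\tau^{<a-d}\Psi M)\to M\to\Phi(\tau^{\ge a-d}\Psi M).
\]
Its first term has cohomology in degrees $<a$, so its first map is zero. Hence $M$ is a direct
summand of $\Phi F$ for some $F\in\D^b(\TY)$. For $K\in\TD^\perp$ and $P\in\D^\perf(Y)$ we have
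$\Hom(P,\Phi K)=\Hom(\pi^*P\otimes E,K)=0$, so $\Phi K=0$. By~\eqref{sod} we may therefore take
$F\in\TD$. Then $\Psi M$ is a direct summand of $\Psi\Phi F\cong F$, and so lies in $\TD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The equivalence is Proposition~\ref{equiv}. For an affine open $U\subset Y$, simple
$\CA(U)$-modules $M,N$ are coherent $\CA$-modules supported at closed points, and
$\Ext^n(M,N)=\Ext^n(\Psi M,\Psi N)$. This vanishes for $n\gg0$, since $\Psi M$ and $\Psi N$ are
bounded and $\TY$ is smooth. By Lemma~\ref{gldim}, $\CA$ has finite homological dimension.

Assume~\eqref{crep}. The resolution $\D^b(Y,\CA)\cong\TD$ is crepant by Theorem~\ref{t1}. Moreover,
\eqref{serre} with $F=E$ and $G=\pi^*P\otimes E$, for all perfect $P$, and Grothendieck duality give
\[
\CA\cong\pi_*(\CEnd E\otimes\pi^!\CO_Y)\cong\RCHom(\CA,\CO_Y).
\]
So $\CA$ is maximal Cohen--Macaulay, and in particular reflexive. It agrees with the reflexive
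algebra $\CEnd((R^0\pi_*E)^{**})$ outside $Z$, hence everywhere. Thus $\CA$ is a noncommutative
crepant resolution in the sense of~\cite{V2}.
\end{proof}

\section{Cones}\label{cones}

Let $Y=\Spec R$, where $R=\bigoplus_{t\ge0}H^0(X,L^t)$, be the cone over a smooth projective variety
$X$ with respect to a very ample line bundle $L$. Let $q:\TY\to X$ be the total space of $L^{-1}$.
Then $\TZ=X$ is the zero section, and for vector bundles $F,F'$ on $X$ we have an isomorphism of
graded $R$-modules
\begin{equation}\label{graded}
\Ext^n(q^*F,q^*F')=\bigoplus_{t\ge0}H^n(X,F^*\otimes F'\otimes L^t).
\end{equation}
In particular, $q^*F$ is tilting over $Y$ if and only if it satisfies~\eqref{van}. A counterexample
must therefore use a bundle which is not a pullback. We obtain one by the method of universal
extensions~\cite{V1}.

\subsection{The bundle}

Take $X=\PP^1\times\PP^1$ and $L=\CO(2,2)$. The cone $Y$ has Gorenstein rational singularities,
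$\omega_\TY$ is trivial, and $\CJ_\TZ=\pi^{-1}\CJ_Z\cdot\CO_\TY$ because $\TY$ is the blowup of the
vertex. The subcategory $\CB_0=\D^b(X)$ is trivially admissible. Put
\[
P_1=\CO_\TY,\qquad P_2=q^*\CO(1,0),\qquad P_3=q^*\CO(3,1),\qquad P_4=q^*\CO(4,1).
\]
For $a\le b$ the bidegree of $P_a^*\otimes P_b$ is nonnegative. For $a>b$ it is one of
$(-1,0)$, $(-2,-1)$, $(-3,-1)$, $(-4,-1)$. These four line bundles on $X$ are acyclic, so
\begin{equation}\label{nohom}
\Hom(i^*P_a,i^*P_b)=\Ext^1(i^*P_a,i^*P_b)=0\qquad\text{for }a>b.
\end{equation}
Among their twists by positive powers of $L$, only $\CO(-4,-1)\otimes L=\CO(-2,1)$ has higher
cohomology. By~\eqref{graded}, the only nonzero group $\Ext^{>0}(P_a,P_b)$ is
\[
V=\Ext^1(P_4,P_1)=H^1(X,\CO(-2,1))\cong\kk^2.
\]
It is concentrated in a single degree, so it is killed by the ideal $\mathfrak m\subset R$ of the
vertex. Let
\begin{equation}\label{univ}
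0\to V^*\otimes P_1\to Q\to P_4\to0
\end{equation}
be the extension with class $\id_V\in V^*\otimes V$, and put $E=P_2\oplus P_3\oplus Q$.

\begin{lemma}\label{bundle}
The bundle $E$ is tilting over $Y$, and $i^*E$ generates $\D^b(X)$. Moreover,
$\Ext^{>0}(E,P_1)=0$, and every morphism $E\to P_1$ vanishes along $X$.
\end{lemma}

\begin{proof}
Applying $\Hom(-,P_1)$ to~\eqref{univ} gives an exact sequence
\[
\Hom(Q,P_1)\to V\otimes_\kk R\to V\to\Ext^1(Q,P_1)\to0.
\]
Its second map is multiplication, which is surjective with kernel $V\otimes\mathfrak m$. Hence
$\Ext^{>0}(E,P_b)=0$ for every $b$. Since $E$ is an iterated extension of the $P_b$, it is tilting.

By~\eqref{nohom} the sequence~\eqref{univ} splits on $X$. So $\CO$, $\CO(1,0)$, $\CO(3,1)$ and
$\CO(4,1)$ are direct summands of $i^*E$. They generate $\D^b(X)$, since any two consecutive line
bundles generate $\D^b(\PP^1)$.

Finally, a morphism $Q\to P_1$ restricts on $V^*\otimes P_1$ to an element of
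$V\otimes\mathfrak m$. So along $X$ it factors through $i^*P_4$, and is zero by~\eqref{nohom}.
Morphisms from $P_2$ and $P_3$ to $P_1$ vanish along $X$ by~\eqref{nohom} as well.
\end{proof}

\subsection{Its endomorphism algebra}

We can now show that $\End E$ is not a noncommutative resolution.

\begin{proof}[Proof of Theorem~\ref{t3}]
The hypotheses of~\cite[Theorem 2]{K1} have just been checked. Consider the triangle
\[
\Psi\Phi P_1\to P_1\to C.
\]
By Lemmas~\ref{tilt} and~\ref{bundle}, its first term is represented by sums of copies of $E$ in
degrees $\le0$, and $P_1$ is not a quotient of such a sum. So $C\ne0$. Since $\Phi C=0$, the object
$C$ is supported on $X$.

Suppose that $\End E$ has finite global dimension. Then $\Psi\Phi P_1$ lies in the thick
subcategory generated by $E$, and $C$ is bounded. As $C$ has proper support and $\omega_\TY$ is
trivial, Serre duality gives $\Ext^n(C,E)=\Ext^{3-n}(E,C)^*=0$ for all $n$. Hence the morphism
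$C\to\Psi\Phi P_1[1]$ is zero, and $C$ is a direct summand of $P_1$. But a line bundle has no
nonzero summand supported on a divisor.
\end{proof}

By Lemma~\ref{gldim}, some pair of simple modules over $\End E$ has infinitely many nonzero $\Ext$
groups. So $\D^b(Y,\CA)$ is not equivalent to $\TD$ by any triangulated functor.

\begin{remark}
The step of~\cite{K1} which fails here is the claim, in the proof of its Proposition 5.7, that the
cone of $\Psi\Phi(i_*i^*E)\to i_*i^*E$ has the form $i_*F$. In our example $\Phi(i_*F)=0$ would force
$F=0$, because $i^*E$ generates $\D^b(X)$. Then $i_*i^*E$ would lie in the image of $\Psi$, and so
would be left orthogonal to the object $C$ above. This would give $i^!C=0$, and hence $C=0$.
\end{remark}

\begin{thebibliography}{BO2}

\bibitem[A]{A} R.~Abuaf, \emph{Wonderful resolutions and categorical crepant resolutions of
singularities}, arXiv:1209.1564.

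\bibitem[B]{B} A.~Bondal, \emph{Representations of associative algebras and coherent sheaves},
Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[BO1]{BO1} A.~Bondal, D.~Orlov, \emph{Semiorthogonal decomposition for algebraic
varieties}, arXiv:alg-geom/9506012.

\bibitem[BO2]{BO2} A.~Bondal, D.~Orlov, \emph{Derived categories of coherent sheaves},
Proceedings of the ICM (Beijing, 2002), Vol.~II, 47--56.

\bibitem[BV]{BV} A.~Bondal, M.~Van den Bergh, \emph{Generators and representability of functors in
commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[BS]{BS} T.~Bridgeland, D.~Stern, \emph{Helices on del Pezzo surfaces and tilting
Calabi--Yau algebras}, Adv. Math. \textbf{224} (2010), 1672--1716.

\bibitem[F]{F} C.~Fietz, \emph{Categorical resolutions of cuspidal singularities},
arXiv:2411.19380.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient},
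J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem[K1]{K1} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of
singularities}, arXiv:math/0609240; Selecta Math. (N.S.) \textbf{13} (2008), 661--696.

\bibitem[K2]{K2} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories},
arXiv:1509.07657.

\bibitem[KS]{KS} A.~Kuznetsov, E.~Shinder, \emph{Categorical absorptions of singularities and
degenerations}, arXiv:2207.06477.

\bibitem[L]{L} P.~Liu, \emph{Notes on the Kuznetsov component of cubic sevenfolds},
arXiv:2607.28784.

\bibitem[N]{N} A.~Neeman, \emph{Strong generators in $\mathbf D^{\mathrm{perf}}(X)$ and
$\mathbf D^b_{\mathrm{coh}}(X)$}, Ann. of Math. \textbf{193} (2021), 689--732; arXiv:1703.04484.

\bibitem[R]{R} R.~Rouquier, \emph{Dimensions of triangulated categories},
J. K-Theory \textbf{1} (2008), 193--256.

\bibitem[SV]{SV} J.~T.~Stafford, M.~Van den Bergh, \emph{Noncommutative resolutions and rational
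singularities}, Michigan Math. J. \textbf{57} (2008), 659--674.

\bibitem[TU]{TU} Y.~Toda, H.~Uehara, \emph{Tilting generators via ample line bundles},
Adv. Math. \textbf{223} (2010), 1--29.

\bibitem[V1]{V1} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings},
Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[V2]{V2} M.~Van den Bergh, \emph{Non-commutative crepant resolutions},
The legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\end{thebibliography}

\end{document}
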